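# Resampling the empirical copula without regularity conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the smoothness assumptions on the copula, and the continuity assumption on the margins, from inference based on the empirical copula process. The process has a limit for every distribution, and subsampling estimates this limit. Efron's bootstrap and a blended form of subsampling are valid uniformly over all distributions. Ordinary subsampling is uniformly valid only for half-samples; for any smaller fraction, its confidence bands have worst-case coverage tending to zero. For Kolmogorov–Smirnov statistics over margins of bounded size in dimension $d$, we prove that the resampling error is at most of order $(\log^3(nd)/n)^{1/4}$, and we prove a minimax lower bound that matches it in high dimensions.

## 1. Introduction

Inference on a copula $C$ rests on approximating the law of $\mathbb C_n=\sqrt n(C_n-C)$, where $C_n$ is the empirical copula. To my knowledge, the strongest existing results are the following.

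- For continuous margins and continuous partial derivatives, $\mathbb C_n$ converges in the supremum norm (Segers [19], extending [12]; see [6] for time series). Under this condition, Kojadinovic and Stemikovskaya [15] proved that subsampling is valid. Following Wu [21], they recommend the subsample size $0.28n$.
- Bücher, Segers and Volgushev [5] proved convergence and bootstrap validity in the hypi-topology, for continuous margins and almost everywhere continuous partial derivatives. They asked whether the underlying hypi-differentiability can hold without that condition [5, Appendix C].
- For discontinuous margins, Genest, Nešlehová and Rémillard [13] proved convergence on compact subsets of an open set on which the derivatives are continuous.
- In high dimensions, Bücher and Pakzad [4] linearised $\mathbb C_n$ with error $(\log^3(nd)/n)^{1/4}$, under uniform conditions on the second derivatives.

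All of these restrict the unknown copula. We show that no restriction is needed (Theorem 1), determine which of the schemes below are valid uniformly over all distributions (Theorem 2), and find the best possible accuracy (Theorems 3 and 4).

The main idea is not to linearise. Up to a small change of coordinates, $\mathbb C_n$ is a Lipschitz function of an ordinary empirical process. That function involves difference quotients of $C$ at scale $n^{-1/2}$. A resampling scheme reproduces these quotients, however irregular $C$ is, if it perturbs the data at the same scale.

## 2. Results

### Setting

Let $F$ be any distribution function (d.f.) on $\mathbb R^d$, $d\ge2$. Let $\zeta_{F,x}$ be the d.f. of the uniform law on the possibly degenerate box $\prod_j[F_j(x_j-),F_j(x_j)]$. The *checkerboard copula* of $F$ is
$$C_F=\int\zeta_{F,x}\,dF(x).$$
It is a copula of $F$, and the only one if the margins are continuous [13].

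Let $X_1,\dots,X_n$ have d.f. $F$ and empirical d.f. $F_n$. Put $C=C_F$ and $C_n=C_{F_n}$. Without ties, $C_n$ is within $d/n$ of the usual rank-based empirical copula.

Write $\|\cdot\|$ for the supremum norm. For $f$ on $[0,1]^d$, put $f_j(s)=f(1,\dots,s,\dots,1)$ and $\bar f(v)=(f_1(v_1),\dots,f_d(v_d))$. Define
$$\zeta_i=\zeta_{F,X_i},\qquad G_n=\frac1n\sum_i\zeta_i,\qquad Z=\sqrt n(G_n-C).$$
For continuous margins, $Z$ is the usual empirical process of the probability integral transforms.

A resampling scheme consists of a reweighted empirical d.f. $F^*$ and a scale $t$. Its replicate is $\mathbb C^*=(C_{F^*}-C_n)/t$. Let $F_b$ be the empirical d.f. of a random subsample of size $b$.

| Scheme | $F^*$ | $t$ |
|---|---|---|
| (E) Efron's bootstrap | $n$ draws with replacement | $n^{-1/2}$ |
| (P) Plain subsampling [15] | $F_b$ | $(1/b-1/n)^{1/2}$ |
| (B) Blended subsampling, $b\le n/2$ | $(1-\tau)F_n+\tau F_b$, with $\tau=\sqrt{b/(n-b)}$ | $n^{-1/2}$ |

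Scheme (B) rescales before ranking rather than after, in the spirit of Rao and Wu [18].

Throughout, $b\to\infty$. For i.i.d. data, the subsample is drawn without replacement and $b/n\to\gamma\in[0,1)$. For time series, it is a uniformly chosen block of consecutive observations, $b/n\to0$, and (E) is not used. We write $\mathcal L^*$ for the conditional law given the data, $\hat q$ for the conditional $(1-\alpha)$-quantile of $\|\mathbb C^*\|$, and $\alpha_X(r)$ for the strong mixing coefficients.

### A limit theorem for every distribution

Copulas are Lipschitz. By Rademacher's theorem, the set $\Omega_C$ of interior points where $C$ is differentiable has full measure.

Let $f_\vee$ and $f_\wedge$ be the upper and lower semicontinuous hulls of $f$. By [5, Proposition 2.1], $f_n\to f$ in the *hypi-topology* if, at every $v$:

- $f_\wedge(v)\le\liminf f_n(v_n)\le\limsup f_n(v_n)\le f_\vee(v)$ whenever $v_n\to v$;
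- each of the two bounds is the limit of $f_n(v_n)$ for some $v_n\to v$.

This implies convergence of suprema and infima [5, Proposition 2.3].

**Theorem 1.** *Let $(X_i)$ be any stationary sequence with $\alpha_X(r)=O(r^{-\sigma})$ for some $\sigma>1$. Then $Z$ converges weakly to a continuous centred Gaussian process $\mathbb G$. Define*
$$\mathbb C(u)=\mathbb G(u)-\nabla C(u)\cdot\bar{\mathbb G}(u),\qquad u\in\Omega_C,\tag{1}$$
*and extend $\mathbb C$ to the remaining points by its lower limit along $\Omega_C$.*

*(a) $\mathbb C_n$ converges weakly to $\mathbb C$ in the hypi-topology and in $L^p$, $1\le p<\infty$. So does $\mathbb C^*$, conditionally in probability, for each scheme.*

*(b) Unless $\mathbb C=0$ almost surely, $P(\|\mathbb C_n\|\le\hat q)\to1-\alpha$. For i.i.d. data with continuous margins, $\mathbb C=0$ only if every pair of coordinates is comonotone or countermonotone.*

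### Uniform validity

We use the Skorokhod metric in Billingsley's form:
$$d^\circ(f,g)=\inf_\lambda\max\Big\{\|f\circ\lambda-g\|,\ \max_j\sup_{s<s'}\Big|\log\frac{\lambda_j(s')-\lambda_j(s)}{s'-s}\Big|\Big\}.$$
Here $\lambda(v)=(\lambda_j(v_j))_j$ and each $\lambda_j$ is an increasing homeomorphism of $[0,1]$. The supremum norm and all $L^p$ norms are $d^\circ$-Lipschitz on uniformly bounded sets. Let $d_{BL}$ be the associated bounded Lipschitz distance between laws.

Fix $d$. Let $\mathcal P$ be either the class of **all** i.i.d. sequences in $\mathbb R^d$, or the class of **all** stationary sequences with $\alpha_X(r)\le Ar^{-\sigma}$, for fixed $A$ and $\sigma>(4d+1)(2d+2)$. Call a scheme *uniformly valid* if
$$\sup_{\mathcal P}E\,d_{BL}\big(\mathcal L^*(\mathbb C^*),\mathcal L(\mathbb C_n)\big)\to0 .$$
This implies that, for some $\varepsilon_n\to0$,
$$\liminf_n\ \inf_{\mathcal P}P(\|\mathbb C_n\|\le\hat q+\varepsilon_n)\ge1-\alpha .$$

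**Theorem 2.**

*(a) Scheme (B) is uniformly valid for both classes. Scheme (E) is uniformly valid for the i.i.d. class.*

*(b) For the i.i.d. class, scheme (P) is uniformly valid if and only if $\gamma=1/2$.*

*(c) For the i.i.d. class, if $\gamma<1/2$, then scheme (P) satisfies*
$$\inf_{\mathcal P}P(\|\mathbb C_n\|\le\hat q+\varepsilon_n)\to0$$
*for every $\varepsilon_n\to0$. This remains true if the infimum is restricted to uniform margins and polynomial copulas.*

Part (c) applies to $b=0.28n$ and to every $b=o(n)$.

### The optimal rate

Now let the data be i.i.d. and let $d$ be arbitrary. Let $\mathcal I$ be a family of subsets of $\{1,\dots,d\}$ of size at most $k$. Write $\mathbb C_{n,I}$ for the $I$-margin of $\mathbb C_n$, and consider
$$T=\max_{I\in\mathcal I}\ \sup_{u\in[0,1]^I}\psi_I\big(u,\mathbb C_{n,I}(u)\big),$$
where $|\psi_I(u,x)-\psi_I(u',x')|\le|u-u'|_\infty+|x-x'|$. The choices $\psi_I=|x|$ and $\psi_I=x$ give the two-sided and one-sided Kolmogorov–Smirnov statistics. Define $T^*$ in the same way from $\mathbb C^*$. Let $\mathcal W$ be the 1-Wasserstein distance, and put
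$$L=\log(nd),\qquad\delta=(L^3/n)^{1/4},\qquad p_0=\frac{5-\sqrt5}{10}\approx0.276 .$$

**Theorem 3.** *Use scheme (E), or scheme (B) with $b=\lfloor p_0n\rfloor$. There is a constant $K$, depending only on $k$, such that the following holds for every $F$ on $\mathbb R^d$ whenever $n\ge4$ and $\delta\le1$. With probability at least $1-K/n$, the laws $\mathcal L(T)$ and $\mathcal L^*(T^*)$ admit a coupling with*
$$P\big(|T-T^*|>K\delta(1+x)\big)\le e^{-x}+K/n\qquad\text{for all }x\ge0.\tag{2}$$
*Moreover, $E\,\mathcal W(\mathcal L^*(T^*),\mathcal L(T))\le K\delta$.*

Thus Wu's fraction $p_0$ does give optimal accuracy, provided the subsample is blended before it is ranked.

To obtain confidence bands, take $x=\log(1/\delta)$ and $\varepsilon=K\delta\log(e/\delta)$. Let $q$ be the quantile function of $T$ and let $\hat q_T$ be the conditional $(1-\alpha)$-quantile of $T^*$. After enlarging $K$, with probability at least $1-K/n$,
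$$q(1-\alpha-K\delta)-\varepsilon\le\hat q_T\le q(1-\alpha+K\delta)+\varepsilon .$$
So the critical value $\hat q_T+\varepsilon$ has coverage at least $1-\alpha-O(\delta)$ under every distribution, and it is essentially as small as the oracle critical value.

For the lower bound, put $R=\inf_{\hat\mu}\sup_FE_F\,\mathcal W(\hat\mu,\mathcal L_F(T))$. The infimum is over all estimators based on the sample, and the supremum is over all $F$ with continuous margins.

**Theorem 4.** *There are absolute constants $c_0>0$ and $n_0$ such that, for $n\ge n_0$:*

*(a) If $d=2$ and $T=\|\mathbb C_n\|$, then $R\ge c_0n^{-1/4}$.*

*(b) If $d=2m$, $\log d\le n/8$ and $T=\max_{j\le m}\sup_u\mathbb C_{n,\{2j-1,2j\}}(u)$, then $R\ge c_0(\log^3d/n)^{1/4}$.*

For $d\ge n$, the bound of Theorem 3 therefore cannot be improved in general by more than a constant, by any method. For fixed $d$, a factor $\log^{3/4}n$ separates the two bounds. We do not treat the weighted processes of [15].

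## 3. A nonlinear representation

Write $F^*=\sum_iw_i1\{X_i\le\cdot\}$, and put $G^*=\sum_iw_i\zeta_i$ and $Z^*=(G^*-G_n)/t$. Almost surely, all margins of $G_n$ and $G^*$ equal $0$ at $0$ and $1$ at $1$.

Extend $C$ to $\mathbb R^d$ as a d.f. and define
$$D_tz(v)=z(v)-\frac{C(v+t\bar z(v))-C(v)}t .$$
Since $C$ is 1-Lipschitz in each coordinate,
$$\|D_tz-D_tz'\|\le(d+1)\|z-z'\|,\qquad D_t0=0,\qquad D_{\kappa t}z=\kappa^{-1}D_t(\kappa z)\quad(\kappa>0).\tag{3}$$
Let $\omega_f(\rho)=\sup\{|f(v)-f(v')|:|v-v'|_\infty\le\rho\}$.

**Lemma 5.** *Almost surely, $\mathbb C_n\circ\bar G_n=D_{1/\sqrt n}Z$, and for all $v$,*
$$\big|\mathbb C^*(\bar G^*(v))-D_tZ^*(v)\big|\le\frac{d+1}{t\sqrt n}\,\omega_Z\big(t|\bar Z^*(v)|_\infty\big).$$

*Proof.* We first show that
$$G^*=C_{F^*}\circ\bar G^*,\qquad G_n=C_n\circ\bar G_n.\tag{4}$$
The second identity is a special case of the first. For the first, it suffices to prove $\zeta_{F^*,X_i}\circ\bar G^*=\zeta_i$ when $w_i>0$. Both sides are products over coordinates, so we may take $d=1$.

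If $X_l<X_{l'}$ and $\zeta_{l'}(v)>0$, then $\zeta_l(v)=1$. This gives three cases:

- If $\zeta_i(v)=0$, then $G^*(v)\le F^*(X_i-)$.
- If $\zeta_i(v)=1$, then $G^*(v)\ge F^*(X_i)$.
- Otherwise, $G^*(v)=F^*(X_i-)+\zeta_i(v)\{F^*(X_i)-F^*(X_i-)\}$.

In each case $\zeta_{F^*,X_i}(G^*(v))=\zeta_i(v)$. This proves (4), and the first claim of the lemma follows.

Now fix $v$. Put $h=\bar G^*(v)-\bar G_n(v)$ and $\omega=\omega_{G_n-C}(|h|_\infty)$. Let $v'$ be the projection of $v+h$ onto the cube, so that $C(v')=C(v+h)$. For each $j$,
$$G_{n,j}(v'_j)-G_j^*(v_j)=v'_j-v_j-h_j+\theta_j,\qquad|\theta_j|\le\omega .$$
If $v_j+h_j\in[0,1]$, this quantity equals $\theta_j$. If $v_j+h_j>1$, the left side is nonnegative and the right side is at most $\omega$. The case $v_j+h_j<0$ is symmetric. So it is at most $\omega$ in absolute value.

By (4), it follows that $|C_n(\bar G^*(v))-G_n(v')|\le d\omega$. Also $|G_n(v')-G_n(v)-C(v')+C(v)|\le\omega$. Substituting both bounds into $t\,\mathbb C^*(\bar G^*(v))=G^*(v)-C_n(\bar G^*(v))$ proves the second claim. ∎

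The next lemma collects standard facts about the linear processes. Weak convergence in $\ell^\infty$ is understood as in [20].

**Lemma 6.** *Take either a fixed law as in Theorem 1, or a law in $\mathcal P$ for each $n$. In the second case, every subsequence has a further subsequence along which the following holds. There is a continuous centred Gaussian process $\mathbb G$ such that $Z\rightsquigarrow\mathbb G$ and, conditionally in probability, $Z^*\rightsquigarrow\mathbb G$ in $\ell^\infty([0,1]^d)$.*

*Proof.* Let $Z_m$ be the process $Z$ built from the first $m$ observations. We first show that $Z_m\rightsquigarrow\mathbb G$ whenever $m=m_n\to\infty$.

*Fixed law.* Draw $U_i$ from $\zeta_i$ using independent auxiliary uniform variables. The sequence $(U_i)$ is stationary, has uniform margins, and has mixing coefficients at most $\alpha_X(r)$. By [3, Theorem 1], the empirical process of such a sequence converges to a continuous Gaussian process when $\sigma>1$. The process $Z_m$ is its multilinear interpolation across the jump intervals of the $F_j$. This operation is a linear contraction that preserves continuity.

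*Varying laws.* Each function $(v,v')\mapsto E\zeta_1(v)\zeta_{1+r}(v')$ is a $2d$-variate copula. By compactness, these functions converge for all $r$ along a subsequence. Covariances at lag $r\ge1$ are bounded by $4\alpha_X(r)$, so the covariances of $Z_m$ converge. The central limit theorem for bounded mixing arrays [17, Theorem B.0.1] gives finite-dimensional convergence.

Next, $E(\zeta_1(v)-\zeta_1(v'))^2\le|v-v'|_1$. By monotonicity, the $L^2$ bracketing numbers satisfy $N(x)=O(x^{-2d})$. By [1, Theorem 2.2], a bounded class over a mixing triangular array is asymptotically equicontinuous if, for some even $Q$,
$$\sum_rr^{Q-2}\alpha_X(r)^{2/(Q+2)}<\infty,\qquad\int_0^1x^{-1/2}N(x)^{1/Q}\,dx<\infty .$$
Both conditions hold for $Q=4d+2$.

*Equicontinuity of $Z^*$.* For (P) and (B), let $G_b$ be the subsample average of the $\zeta_i$. Then
$$Z^*=(1-b/n)^{-1/2}\big\{\sqrt b(G_b-C)-\sqrt{b/n}\,Z\big\},$$
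and $\sqrt b(G_b-C)$ has the law of $Z_b$. So $Z^*$ is asymptotically equicontinuous.

For (E), the class $\{\zeta\mapsto\zeta(v)\}$ is a product of $d$ bounded, linearly ordered classes. It has polynomial uniform entropy and is therefore Donsker uniformly in the underlying law [20, Theorem 2.8.3]. Apply this to the empirical law, whose squared $L^2$ distance is at most $|\bar G_n(v)-\bar G_n(v')|_1\le|v-v'|_1+o_P(1)$.

*Conditional finite-dimensional convergence.* For i.i.d. data the empirical covariances converge. Lindeberg's theorem then handles (E), and Hájek's central limit theorem for sampling without replacement [14] handles (P) and (B).

For blocks, take a bounded continuous function of finitely many values of $\sqrt b(G_b-C)$. Its average over all blocks has the correct limiting mean, and its variance is $O(b/n)$ by mixing. ∎

**Proposition 7.** *In the setting of Lemma 6,*
$$d_{BL}\big(\mathcal L(\mathbb C_n),\mathcal L(D_{1/\sqrt n}\mathbb G)\big)\to0,\qquad d_{BL}\big(\mathcal L^*(\mathbb C^*),\mathcal L(D_t\mathbb G)\big)\overset P\to0 .$$
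*The copula defining $D_t$ may depend on $n$.*

*Proof.* We have $t\to0$, and $t\sqrt n$ is bounded away from zero. Lemma 5 gives $\|\mathbb C^*\circ\bar G^*-D_tZ^*\|=o_P(1)$.

Put $e=(G^*-C)/t=Z^*+Z/(t\sqrt n)$. This process is bounded in probability and asymptotically equicontinuous. Let $\lambda_j$ interpolate $G_j^*$ linearly between the points $i/m$, where $m=\lceil t^{-1/2}\rceil$. Its slopes are $1+O_P(tm)=1+o_P(1)$, uniformly, and
$$\|\lambda_j-G_j^*\|\le t\,\omega_e(1/m)=o_P(t).$$
Since $\mathbb C^*$ is $(1/t)$-Lipschitz in each coordinate, $\|\mathbb C^*\circ\lambda-\mathbb C^*\circ\bar G^*\|=o_P(1)$. Hence $d^\circ(\mathbb C^*,D_tZ^*)=o_P(1)$. The same argument gives $d^\circ(\mathbb C_n,D_{1/\sqrt n}Z)=o_P(1)$.

If $f$ is 1-Lipschitz for $d^\circ$, then by (3) the map $f\circ D_t$ is $(d+1)$-Lipschitz for the supremum norm, whatever $C$ and $t$ are. Lemma 6 completes the proof. ∎

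## 4. Proof of Theorem 1

The following lemma uses the mean value inequality of nonsmooth analysis [10]. Its $L^p$ part is similar in spirit to [2].

**Lemma 8.** *Let $C$ be any copula, let $z$ be continuous, and let $0<t_n\to0$. Let $h_n:[0,1]^d\to\mathbb R^d$ converge uniformly to a continuous $h$, with $v+t_nh_n(v)\in[0,1]^d$. Then*
$$f_n(v)=z(v)-\frac{C(v+t_nh_n(v))-C(v)}{t_n}$$
*hypi-converges to $f=z-\nabla C\cdot h$, extended off $\Omega_C$ as in (1). If the $h_n$ are measurable, it also converges in $L^p$.*

*Proof.* The $f_n$ are uniformly bounded and converge to $f$ on $\Omega_C$. This gives $L^p$ convergence.

The hull $f_\vee(v)$ is the upper limit of $f(x)$ as $x\to v$ within $\Omega_C$, with $x=v$ allowed. A diagonal argument therefore gives $v_n\to v$ with $f_n(v_n)\to f_\vee(v)$.

Now let $v_n\to v$ be arbitrary. By Fubini's theorem, the segment from $v_n$ to $v_n+t_nh_n(v_n)$ can be approximated arbitrarily well by segments almost all of whose points lie in $\Omega_C$. Along such a segment, the increment of $C$ is the integral of its gradient. Hence there are $x_n\in\Omega_C$ with $x_n\to v$ and
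$$\frac{C(v_n+t_nh_n(v_n))-C(v_n)}{t_n}\ge\nabla C(x_n)\cdot h_n(v_n)-\frac1n .$$
Since $\nabla C$ is bounded, $f_n(v_n)\le f(x_n)+o(1)$. So $\limsup f_n(v_n)\le f_\vee(v)$. The statements for $f_\wedge$ are symmetric. ∎

Thus every copula is hypi-differentiable. This answers the question in [5], because the partial derivatives need not be continuous almost everywhere. For an example, let $A\subset[0,1]$ have measure $1/2$, with $A$ and its complement of positive measure in every interval. Given a uniform $U_1$, let $U_2$ be uniform on $[0,\frac12]$ if $U_1\in A$ and on $[\frac12,1]$ otherwise. For $0<u_2<\frac12$, we have $\partial_1C=2u_21_A(u_1)$ almost everywhere, so $\partial_1C$ is nowhere continuous there.

**Part (a).** Define $h_t$ by letting $v+th_t(v)$ be the projection of $v+t\bar{\mathbb G}(v)$ onto the cube. Since $\mathbb G_j(0)=\mathbb G_j(1)=0$, we have $h_t\to\bar{\mathbb G}$ uniformly as $t\to0$. By Lemma 8, almost surely $D_t\mathbb G\to\mathbb C$ in the hypi-topology and in $L^p$.

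Both modes of convergence survive perturbations that tend to zero in $d^\circ$. For hypi-convergence this follows from the definition. For $L^p$, use the bounded Jacobians of the coordinate changes and approximate the limit by continuous functions.

By Proposition 7 and Strassen's theorem, we can couple $\mathbb C_n$ with $\mathbb G$ so that $d^\circ(\mathbb C_n,D_{1/\sqrt n}\mathbb G)\to0$ in probability. This proves the claim for $\mathbb C_n$. For $\mathbb C^*$, argue in the same way along subsequences on which the conditional distance in Proposition 7 tends to zero almost surely.

**Part (b).** By (a), both $\|\mathbb C_n\|$ and, conditionally, $\|\mathbb C^*\|$ converge in law to $\|\mathbb C\|$. This limit is a continuous seminorm of $\mathbb G$, so its d.f. is positive and log-concave on $(0,\infty)$.

If $\mathbb C$ is not almost surely zero, then $\mathbb C(u)$ is a nondegenerate normal variable for some $u\in\Omega_C$. The d.f. then vanishes at $0$ and never reaches $1$. By log-concavity, it is continuous and strictly increasing on $[0,\infty)$. The coverage statement follows.

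Finally, take i.i.d. data with continuous margins and $d=2$, and let $U\sim C$. For $u\in\Omega_C$, the variance of $\mathbb C(u)$ is that of
$$1\{U\le u\}-\partial_1C(u)1\{U_1\le u_1\}-\partial_2C(u)1\{U_2\le u_2\}.$$
Its values on the four quadrants at $u$ cannot all be equal. If its variance is zero, some quadrant therefore has mass zero, and $C(u)$ equals one of the two Fréchet bounds. These bounds differ throughout the open square. By continuity and connectedness, $\mathbb C=0$ forces $C$ to be one of them. For $d>2$, note that $\|\mathbb C_n\|\to0$ in probability implies the same for each bivariate margin. ∎

## 5. Proof of Theorem 2

**Sufficiency.** If uniform validity failed, it would fail along a sequence of laws in $\mathcal P$. Pass to a subsequence as in Lemma 6. If $t\sqrt n\to1$, then (3) gives $\|D_t\mathbb G-D_{1/\sqrt n}\mathbb G\|\to0$, and Proposition 7 gives a contradiction. The condition $t\sqrt n\to1$ holds for (E), for (B), and for (P) with $\gamma=1/2$.

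**A test family.** Let $P_a$ put masses $(1-a)/2$, $a$ and $(1-a)/2$ uniformly on three segments: the diagonal of $[0,1]^2$, the antidiagonal of $[1,2]^2$, and the diagonal of $[2,3]^2$. Define
$$M(u)=\min(u_1,u_2),\qquad V_{c,a}(u)=\big(a/2-|u-(c,c)|_\infty\big)_+ .$$
The copula of $P_a$ is $M-V_{1/2,a}$.

In a sample, let $\hat a$ be the fraction of points on the middle segment. Let $\hat c$ be the fraction on the first segment plus $\hat a/2$. The copulas $C_n$ and $M-V_{\hat c,\hat a}$ agree on the grid of mesh $1/n$, which gives the first of the following relations:
$$\|C_n-M+V_{\hat c,\hat a}\|\le\frac1n,\qquad\|V_{c,a}-V_{c',a}\|=\min\Big(\frac a2,|c-c'|\Big),\qquad\|V_{c,a}-V_{c,a'}\|=\frac{|a-a'|}2.\tag{5}$$

**Necessity and part (c).** We take $d=2$; for larger $d$, repeat the first coordinate. Let $a=2\theta/\sqrt n$ with $\theta>0$, and let $\mathcal N$ be standard normal.

We have $\sqrt n(\hat c-\frac12)\rightsquigarrow\mathcal N/2$ and $\sqrt n(\hat a-a)\to0$ in probability. Let $c^*,a^*$ be the subsample versions. Under (P), Hájek's theorem gives $(c^*-\hat c)/t\rightsquigarrow\mathcal N/2$ conditionally. Also $E|a^*-a|\le\sqrt{a/b}=o(t)$ and $1/b=o(t)$. By (5),
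$$\|\mathbb C_n\|\rightsquigarrow\min(\theta,|\mathcal N|/2),\qquad\|\mathbb C^*\|\rightsquigarrow\min(\kappa\theta,|\mathcal N|/2),\qquad\kappa=\sqrt{\frac\gamma{1-\gamma}},\tag{6}$$
the second convergence being conditional. The limits agree only if $\gamma=1/2$. This proves (b).

If $\gamma<1/2$, then $\kappa<1$ and $\hat q\le\kappa\theta+o_P(1)$. The upper limit of the coverage is therefore at most $P(|\mathcal N|\le2\kappa\theta)$. Letting $\theta\to0$ proves the first claim of (c).

For fixed $n$ and continuous margins, each of the finitely many rank patterns has a probability that is continuous in $C$. For each pattern, coverage is a closed condition on $C$. The coverage probability is thus upper semicontinuous in $C$. Polynomial (Bernstein) copulas are dense, so they give the same infimum. ∎

The same example gives two further conclusions.

*Gaussian approximations are not uniformly valid.* The supremum norm of a Gaussian process has a log-concave d.f., and so does any weak limit of such norms. The first limit in (6) does not, because its d.f. jumps at $\theta$. This rules out the usual multiplier bootstrap with Gaussian multipliers.

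*The metric $d^\circ$ cannot be replaced by the supremum norm.* Move mass $\theta/\sqrt n$ from the third segment to the first. The two sample laws are contiguous. Under the original law, $\mathbb C_n(\frac12,\frac12)\rightsquigarrow\min(\theta,|\mathcal N|/2)$. Under the new law, $\mathbb C_n(\frac12,\frac12)\le0$. No method can estimate both distributions consistently.

## 6. Proof of Theorem 3

We need a comparison inequality for maxima of nonsmooth, nonconvex functions of sums. Smooth maxima and randomised Lindeberg arguments with matching third moments are known for linear statistics [8, 9, 11]; see also [7]. The usual route then passes through anti-concentration, which fails here by (6). Instead we use a logistic test function and move its threshold during the interpolation.

**Lemma 9.** *Let $L\ge1$ and $\delta=(L^3/n)^{1/4}\le1$. Let $H=\max_{l\le N}h_l$, where $\log N\le rL$ and each $h_l$ depends on at most $r$ coordinates and is $r$-Lipschitz for $|\cdot|_\infty$. Let $Y_1,\dots,Y_n,Y_1',\dots,Y_n'$ be independent centred vectors with entries in $[-2,2]$ and*
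$$\Big|\frac1n\sum_i\big(EY_i'^{\otimes m}-EY_i^{\otimes m}\big)\Big|_\infty\le r\sqrt{L/n},\qquad m=2,3.\tag{7}$$
*Put $S=n^{-1/2}\sum Y_i$ and $S'=n^{-1/2}\sum Y_i'$. Then, for some $K=K(r)$, there is a coupling with*
$$P\big(|H(S)-H(S')|>K\delta(1+x)\big)\le e^{-x}\qquad\text{for all }x\ge0 .$$

*Proof.* Write $|\cdot|_1$ for the sum of the absolute entries of a tensor. The constant $K$ may change from line to line.

*Step 1: smoothing.* Convolve each $h_l$, in its own coordinates, with a Gaussian of standard deviation $\delta$. The result $g_l$ satisfies $|g_l-h_l|\le K\delta$ and $|\nabla^mg_l|_1\le K\delta^{1-m}$ for $1\le m\le4$. Put
$$\beta=L/\delta,\qquad\Psi=\beta^{-1}\log\sum_le^{\beta g_l}.$$
Then $|\Psi-H|\le K\delta$. The $j$th derivative of $x\mapsto\beta^{-1}\log\sum e^{\beta x_l}$ has $|\cdot|_1$-norm at most $K\beta^{j-1}$. By the chain rule and $1/\delta\le\beta$,
$$|\nabla^m\Psi|_1\le K\sum_{j=1}^m\beta^{j-1}\delta^{j-m}\le K\beta^{m-1}.$$

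Let $\phi(x)=1/(1+e^{-x})$. It satisfies $|\phi^{(m)}|\le K\phi'$ for $1\le m\le4$, and $\phi'(x+x')\le e^{|x'|}\phi'(x)$. For a threshold $y$, put
$$f(z)=\phi\Big(\frac{\Psi(z)-y}\delta\Big),\qquad\pi(z)=\phi'\Big(\frac{\Psi(z)-y}\delta\Big).$$
The function $\Psi$ is $K$-Lipschitz and $n^{-1/2}\le\delta$. The chain rule therefore gives
$$|\nabla^mf(z')|_1\le KL^{m-1}\delta^{-m}\pi(z)\qquad\text{if }|z'-z|_\infty\le4/\sqrt n,\quad1\le m\le4.\tag{8}$$

*Step 2: interpolation.* Let $B_i$ be independent Bernoulli$(s)$ variables, independent of the vectors. Put
$$R_i=\frac{B_iY_i'+(1-B_i)Y_i}{\sqrt n},\qquad\Sigma=\sum_iR_i,\qquad\Sigma_i=\Sigma-R_i,\qquad u(s,y)=Ef(\Sigma).$$
Then
$$\partial_su=\sum_iE\big[f(\Sigma_i+Y_i'/\sqrt n)-f(\Sigma_i+Y_i/\sqrt n)\big].$$
Write $M_{i,m}=EY_i'^{\otimes m}-EY_i^{\otimes m}$. Taylor's formula and (8) give
$$\partial_su=\sum_{m=2}^3\frac1{m!\,n^{m/2}}\sum_i\big\langle E\nabla^mf(\Sigma_i),M_{i,m}\big\rangle+O\Big(\frac{L^3}{n\delta^4}E\pi(\Sigma)\Big).$$

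We may replace $\Sigma_i$ by $\Sigma$ at the cost of an error of the same order. Indeed, by (8),
$$|E\nabla^mf(\Sigma)-E\nabla^mf(\Sigma_i)|_1\le Kn^{-(4-m)/2}L^3\delta^{-4}E\pi(\Sigma),\qquad m=2,3 .$$
For $m=2$, this uses that $R_i$ is centred and independent of $\Sigma_i$. After the replacement, (7) and (8) yield
$$|\partial_su|\le K\Big(\frac{L^{3/2}}{\sqrt n\,\delta^2}+\frac{L^{5/2}}{n\delta^3}+\frac{L^3}{n\delta^4}\Big)E\pi(\Sigma)\le K_0E\pi(\Sigma)=-K_0\delta\,\partial_yu .$$

*Step 3: moving the threshold.* By the last inequality, $s\mapsto u(s,y+K_0\delta s)$ is nonincreasing and $s\mapsto u(s,y-K_0\delta s)$ is nondecreasing. Hence
$$u(1,y+K_0\delta)\le u(0,y)\le u(1,y-K_0\delta)\qquad\text{for all }y.$$
Let $\Lambda,\Lambda'$ be standard logistic variables, independent of the sums. Then $u(0,y)=P(\Psi(S)+\delta\Lambda>y)$ and $u(1,y)=P(\Psi(S')+\delta\Lambda'>y)$. The quantile functions of these two variables thus differ by at most $K_0\delta$.

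Couple the two variables through their quantiles, and extend this to a coupling of $(S,\Lambda)$ with $(S',\Lambda')$. Then
$$|H(S)-H(S')|\le K\delta+\delta|\Lambda|+\delta|\Lambda'| .$$
Since $P(|\Lambda|>x)\le2e^{-x}$, the lemma follows. ∎

**Proof of Theorem 3.** Here $t=n^{-1/2}$, and constants depend only on $k$. Let $\mathcal V$ be the set of points of $\{0,1/n,\dots,1\}^d$ with at most $k$ coordinates different from $1$. Then $\log|\mathcal V|\le KL$.

Call an event *typical* if it has probability at least $1-Kn^{-2}$, jointly over the data and the resampling. Each concentration inequality below is combined with a union bound over at most $|\mathcal V|^3$ events.

*Step 1: independent summands.* Regard $Y_i=\zeta_i-C$ and $\eta_i=\zeta_i-G_n$ as vectors indexed by $\mathcal V$. Then $Z=S$ on $\mathcal V$. For (E), let the $Y_i'$ be independent uniform draws from $\eta_1,\dots,\eta_n$, so that $Z^*=S'$ on $\mathcal V$.

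For (B), order the indices at random. Let $J$ consist of the first $b$ indices. Let $J'$ consist of the first $b'$, where $b'$ is an independent binomial$(n,p_0)$ variable. The variables $\xi_i=\sqrt5\,(1\{i\in J'\}-p_0)$ are i.i.d. with $E\xi_i=0$ and $E\xi_i^2=E\xi_i^3=1$; they are Mammen's weights [16]. Put $Y_i'=\xi_i\eta_i$. Since $\sum_i\eta_i=0$,
$$S'=\sqrt{\frac5n}\sum_{i\in J'}\eta_i,\qquad Z^*=\sqrt{\frac n{b(n-b)}}\sum_{i\in J}\eta_i .$$
The two prefactors differ by $O(n^{-3/2})$, because $p_0(1-p_0)=1/5$.

Typically $|b'-b|\le K\sqrt{nL}$. Given $b'$, the set $J\triangle J'$ is a simple random sample. Hoeffding's inequality for sampling without replacement therefore gives, typically,
$$|Z^*-S'|_\infty\le Kn^{-1/2}(nL)^{1/4}L^{1/2}=K\delta.\tag{9}$$

*Step 2: moments.* By Hoeffding's inequality and (9), typically $|Z|\le K_1\sqrt L$ and $|Z^*|\le K_1\sqrt L$ on $\mathcal V$. For both schemes, the $Y_i'$ are conditionally independent and centred, with
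$$\frac1n\sum_iE^*Y_i'^{\otimes m}=\frac1n\sum_i\eta_i^{\otimes m},\qquad m=2,3 .$$
Since $\eta_i=Y_i-Z/\sqrt n$, Hoeffding's inequality shows that this tensor is typically within $K\sqrt{L/n}$ of $EY_1^{\otimes m}$, entrywise. This is (7).

*Step 3: oscillations.* By Bernstein's inequality, typically every margin of $G_n$ gives mass at most $KL/n$ to every interval $((i-1)/n,i/n]$. The same holds for $G^*$. For (B) this is because $w_i\le K/n$, and for (E) it follows from a conditional application of Bernstein's inequality.

Fix $I\in\mathcal I$. For grid points of $[0,1]^I$ at distance at most $K_1\sqrt{L/n}+2/n$, the increment of $\zeta_1$ has variance at most $K\sqrt{L/n}$. Bernstein's inequality bounds the corresponding increment of $Z$ by
$$K\Big(\big(L\sqrt{L/n}\big)^{1/2}+L/\sqrt n\Big)\le K\delta .$$
Rounding a point to the grid changes $Z$ by at most $KL/\sqrt n\le K\delta$. Hence, typically,
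$$\max_{I\in\mathcal I}\omega_{Z_I}\big(K_1\sqrt{L/n}\big)\le K\delta.\tag{10}$$

*Step 4: one function for both statistics.* For $z\in\mathbb R^{\mathcal V}$, define
$$H(z)=\max_{I\in\mathcal I}\ \max_{v\in\{0,1/n,\dots,1\}^I}\psi_I\big(v,D_tz_I(v)\big),$$
where $D_t$ is formed with the $I$-margin of $C$. Each term depends on at most $k+1$ coordinates of $z$ and is $(k+1)$-Lipschitz. The logarithm of the number of terms is at most $KL$.

By Step 3, the images of the grid points under $\bar G_I^*$ are typically $(KL/n)$-dense in $[0,1]^I$. The function $\mathbb C_I^*$ is $\sqrt n$-Lipschitz in each coordinate. Restricting the supremum in $T^*$ to these images therefore changes it by at most $K\delta$. Moreover $|\bar G_I^*(v)-v|_\infty\le K\sqrt{L/n}\le K\delta$ on the grid.

Now apply Lemma 5 to each $I$-margin and use (9) and (10). Typically,
$$|T^*-H(S')|\le K\delta,\qquad\text{and in the same way}\qquad|T-H(S)|\le K\delta.\tag{11}$$

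*Step 5: conclusion.* By Markov's inequality, there is a set of samples of probability at least $1-K/n$ on which (7) holds and the first bound in (11) has conditional probability at least $1-1/n$. Fix such a sample. Apply Lemma 9 to the conditional law of $S'$ and the unconditional law of $S$. Gluing the resulting coupling to the two couplings in (11) gives (2).

Always $|T-T^*|\le2\sqrt n$. Integrating (2), and adding the contribution of the exceptional samples, bounds the expected Wasserstein distance by $K\delta+K/\sqrt n\le K'\delta$. ∎

## 7. Proof of Theorem 4

We use the family $P_a$ of Section 5, with $a'=a+\Delta$. Direct calculation gives
$$\int\Big(\frac{dP_{a'}^n}{dP_a^n}\Big)^2dP_a^n=\Big(1+\frac{\Delta^2}{a(1-a)}\Big)^n.\tag{12}$$

If at least $n/2$ observations lie on the first segment, then $C_n(\frac12,\frac12)\ge\frac12-\frac1{2n}$. Under $P_{a'}$, their number is binomial$(n,(1-a')/2)$. Comparing this with binomial$(n,\frac12)$ by the Cauchy–Schwarz inequality gives
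$$P_{a'}^n\Big(\mathbb C_n(\tfrac12,\tfrac12)\ge\tfrac{\sqrt n}2\big(a'-\tfrac1n\big)\Big)\ge\tfrac14(1-a'^2)^n.\tag{13}$$

We use Le Cam's argument in the following form. Let $Q_0$ be a sample law under which $T$ has law $\mu_0$. Let $Q_1$ be a mixture of sample laws, under each of which the law of $T$ is at $\mathcal W$-distance at least $s$ from $\mu_0$. If $\int(dQ_1/dQ_0)^2\,dQ_0\le B$, then
$$R\ge s/(8B).\tag{14}$$
To see this, consider the event $\{\mathcal W(\hat\mu,\mu_0)\ge s/2\}$. If its $Q_1$-probability is below $1/2$, the average risk under the mixture is at least $s/4$. Otherwise its $Q_0$-probability is at least $1/(4B)$, by Cauchy–Schwarz.

**Part (a).** Take $a=1/(8\sqrt n)$ and $\Delta=10\sqrt{a/n}$. For large $n$, we have $a'\le2a$, and the right side of (13) exceeds $0.2$.

Under $P_a$, (5) gives $T\le\sqrt n\{\max(a,\hat a)/2+1/n\}$. Chebyshev's inequality gives $P(\hat a>a+\Delta/2)\le0.04$. The two d.f.s of $T$ therefore differ by at least $0.16$ on an interval of length at least $\sqrt n(\Delta/4-2/n)$. This length is of order $n^{-1/4}$. The quantity (12) is bounded by an absolute constant, so (14) proves (a).

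**Part (b).** Put $\ell=\log(em)$, so that $\log d\le\ell\le n/4$. Take
$$a=\tfrac18\sqrt{\ell/n},\qquad\Delta=\tfrac12\sqrt{a\ell/n}\le a .$$
Let the $m$ pairs of coordinates be independent. Under $Q_0$, every pair has law $P_a$. Every bivariate copula is at most $M$, so $T\le\sqrt n\,a/2$ under $Q_0$.

To define $Q_1$, select each pair independently with probability $m^{-3/4}$, and give the selected pairs the law $P_{a'}$. Condition on at least $\lfloor m^{1/4}\rfloor$ pairs being selected. This event has probability at least $1/2$, because the median of a binomial law is at least the integer part of its mean. The quantity (12) is at most $e^{\ell/2}$. Hence
$$\int(dQ_1/dQ_0)^2\,dQ_0\le4\big(1+m^{-3/2}e^{\ell/2}\big)^m\le4e^{\sqrt e}.$$

For each selected pair, the right side of (13) is at least $\frac14e^{-8na^2}=\frac14(em)^{-1/8}$. There are at least $m^{1/4}/2$ selected pairs, and they are independent. Under every component of $Q_1$, we thus have $T\ge\sqrt n(a'-1/n)/2$ with probability at least $1-\exp(-e^{-1/8}/8)>0.1$.

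We may therefore take $s=0.05\sqrt n(\Delta-1/n)$ in (14). Since $\sqrt n\,\Delta=(\ell^3/n)^{1/4}/\sqrt{32}$, part (b) follows for large $n$. ∎

## References

1. D. W. K. Andrews and D. Pollard. An introduction to functional central limit theorems for dependent stochastic processes. *Int. Stat. Rev.* 62 (1994).
2. B. K. Beare and T. Kaji. Convergence in distribution of the P-P process in $L^1[0,1]$. arXiv:2601.18390.
3. A. Bücher. A note on weak convergence of the sequential multivariate empirical process under strong mixing. *J. Theoret. Probab.* 28 (2015).
4. A. Bücher and C. Pakzad. The empirical copula process in high dimensions: Stute's representation and applications. arXiv:2405.05597.
5. A. Bücher, J. Segers and S. Volgushev. When uniform weak convergence fails: empirical processes for dependence functions and residuals via epi- and hypographs. *Ann. Statist.* 42 (2014).
6. A. Bücher and S. Volgushev. Empirical and sequential empirical copula processes under serial dependence. *J. Multivariate Anal.* 119 (2013).
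7. M. D. Cattaneo, R. P. Masini and W. G. Underwood. Higher-order Yurinskii coupling. arXiv:2611.41795.
8. V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41 (2013).
9. V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike. Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* 50 (2022).
10. F. H. Clarke. *Optimization and Nonsmooth Analysis*. Wiley, 1983.
11. H. Deng and C.-H. Zhang. Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors. *Ann. Statist.* 48 (2020).
12. J.-D. Fermanian, D. Radulović and M. Wegkamp. Weak convergence of empirical copula processes. *Bernoulli* 10 (2004).
13. C. Genest, J. G. Nešlehová and B. Rémillard. Asymptotic behavior of the empirical multilinear copula process under broad conditions. *J. Multivariate Anal.* 159 (2017).
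14. J. Hájek. Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 5 (1960).
15. I. Kojadinovic and K. Stemikovskaya. Subsampling (weighted smooth) empirical copula processes. arXiv:1811.10957.
16. E. Mammen. Bootstrap and wild bootstrap for high dimensional linear models. *Ann. Statist.* 21 (1993).
17. D. N. Politis, J. P. Romano and M. Wolf. *Subsampling*. Springer, 1999.
18. J. N. K. Rao and C. F. J. Wu. Resampling inference with complex survey data. *J. Amer. Statist. Assoc.* 83 (1988).
19. J. Segers. Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. *Bernoulli* 18 (2012).
20. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
21. C. F. J. Wu. On the asymptotic properties of the jackknife histogram. *Ann. Statist.* 18 (1990).
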